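\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\CP}{\mathfrak P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CX}{\mathcal X}
\newcommand{\CE}{\mathcal E}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CO}{\mathcal O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cl}{\operatorname{cl}}
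\newcommand{\ep}{\varepsilon}
\newcommand{\LPhi}{L^\Phi(\CP)}
\newcommand{\Linf}{L^\infty(\CP)}
\newcommand{\Sig}{\mathbf\Sigma^0}

\title[Order completeness vs.\ robustness]{Order completeness vs.\ robustness of Orlicz spaces: beyond separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liebrich and Nendel showed that a separable, generating Banach sublattice of a robust Orlicz space can be Dedekind $\sigma$-complete only if the priors are dominated. For analytic sets of priors on a Polish space, we replace separability by a necessary and sufficient condition: given a generating lattice with the countable interpolation property, the priors are dominated if and only if the lattice is of bounded Baire class. For closures of continuous functions, domination follows without any assumption on the priors. We also extend the equivalence between order completeness and the ideal property to nonseparable spaces. As a by-product, no lifting for Lebesgue measure takes its values in a fixed Borel class, which settles a problem recorded by Elekes and M\'ath\'e.
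\end{abstract}

\maketitle

\section{Introduction}

Models of Knightian uncertainty work with a set $\CP$ of priors on a measurable space $(\Omega,\CF)$. In the best known examples, such as volatility uncertainty \cite{DHP} and the discrete-time markets of \cite{BN}, no single measure dominates $\CP$. The choice of a space of contingent claims then becomes delicate. Spaces built from regular test functions suit stochastic calculus, while optimisation and aggregation call for suprema. This paper asks whether one space can serve both purposes.

For a family $\Phi=(\phi_\P)_{\P\in\CP}$ of Orlicz functions, the \emph{robust Orlicz space} $\LPhi$ consists of the random variables, modulo $\CP$-quasi-sure (q.s.) equality, for which
\[
 \|X\|:=\inf\Big\{\lambda>0\,\Big|\,\sup_{\P\in\CP}\E_\P\big[\phi_\P(|X|/\lambda)\big]\le1\Big\}
\]
is finite. Liebrich \& Nendel \cite{LN} proved two main results about it. On a \emph{separable} subspace, the q.s.\ order is the almost sure order of one measure \cite[Theorem 3.8]{LN}. Moreover, a \emph{separable} closed sublattice which contains the constants and generates $\CF$ is Dedekind $\sigma$-complete exactly if it is an ideal, and this forces $\CP$ to be dominated \cite[Theorem 4.7]{LN}.

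The second result does not rule out regaining order completeness in a somewhat larger space. Separability is easily lost: it may fail when the priors are not tight, or when digital options with all strikes are added. It is also essential to the proof in \cite{LN}. A separable Dedekind $\sigma$-complete Banach lattice has order continuous norm, so its countable suprema are pointwise suprema. Without separability, a supremum can exceed the pointwise one on a set charged by some prior, and monotone class arguments no longer apply. We show that the obstruction nevertheless persists through every countable level of the Baire hierarchy.

\section{Main results and related literature}\label{sec:main}

\subsection{Baire classes in place of separability}
A vector lattice has the \emph{(countable) interpolation property} if, whenever $X_n\le Y_m$ for all $n,m\in\N$, it contains some $Z$ with $X_n\le Z\le Y_m$ for all $n,m$. This is weaker than Dedekind $\sigma$-completeness.

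Let $\Omega$ be Polish and let $\CP$ be analytic, for instance weakly closed. Our main result, Theorem~\ref{thm:main}, states that every generating lattice $\CX$ with the interpolation property satisfies
\[
 \CP\text{ is dominated}\quad\iff\quad\CX\text{ is of bounded Baire class}.
\]
Separable spaces are of bounded class. So are the spaces obtained from a measurable family of payoffs by countably many rounds of taking limits of sequences. Theorem~\ref{thm:equiv} then extends the equivalence of order completeness and the ideal property to nonseparable spaces. Example~\ref{ex:sharp} shows what fails without our hypotheses.

\subsection{Arbitrary sets of priors}
For closures of continuous functions, the collapse of the q.s.\ order is due to Bion-Nadal \& Kervarec \cite{BK} if $\CP$ is relatively weakly compact. In \cite{LN} it is derived from a tightness condition which ensures separability. Theorem~\ref{thm:cont} gives both the collapse and the domination result with no condition on $\CP$ or $\Phi$, and it contains \cite[Theorem 3.8]{LN}.

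The later papers \cite{LMS,KK} study Dedekind completeness of the whole space $\Linf$ and of its extensions to larger $\sigma$-algebras. Our results concern sublattices, whose suprema need not be those of the ambient space.

\subsection{Liftings and Baire classes}
Lebesgue measure has a Borel lifting under the continuum hypothesis \cite{vNS}, and it is consistent that it has none \cite{Shelah}. Elekes \& M\'ath\'e \cite[Remark 1.5]{EM} point out that the existence of a lifting with range in a fixed Borel class is not known to be consistent. Corollary~\ref{cor:lift} refutes it in ZFC, even for positive linear liftings.

The closest result in Banach space theory known to us is that of Dashiell \cite{Dashiell}: for $1\le\xi<\omega_1$, the space of \emph{all} bounded functions of class $\xi$ on $[0,1]$ is not isomorphic to a complemented subspace of a Dedekind $\sigma$-complete $C(K)$-space. We need to exclude order completeness for every generating sublattice of that space.

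\medskip
\noindent\textbf{Structure of the paper:} Section~\ref{sec:cont} treats arbitrary priors, Section~\ref{sec:baire} contains the main theorem, and Section~\ref{sec:appl} gives applications. The proofs are in Appendices~\ref{app:A}--\ref{app:C}, where we also name the sources of the techniques we borrow.

\medskip
\noindent\textbf{Notation:} $L^0(\CP)$ is the vector lattice of real random variables modulo q.s.\ equality, $[f]$ is the class of $f$, and $\le$ is the q.s.\ order. The bounded elements form $\Linf$. We call $\CP$ \emph{dominated} if all priors are absolutely continuous with respect to one probability measure. By the Halmos--Savage theorem, some countable convex combination $\P^*$ of priors then has the same null sets as $\CP$, written $\CP\approx\P^*$.

Sublattices are vector sublattices. A sublattice $\CX\subset L^0(\CP)$ is \emph{generating} if $\ind_\Omega\in\CX$ and $\sigma(f\mid [f]\in\CX)=\CF$. It is \emph{super Dedekind complete} if every nonempty subset with an upper bound has a supremum, which is also the supremum of a countable subset.

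We use two facts from \cite[Proposition 3.3 and Theorem 3.6]{LN}.
\begin{enumerate}
\item[(F1)] $\LPhi$ is a Dedekind $\sigma$-complete Banach lattice and an ideal of $L^0(\CP)$. For each $\P\in\CP$ there is $k\in\N$ with $\E_\P[|X|]\le k\|X\|$ for all $X\in\LPhi$.
\item[(F2)] If $\ind_\Omega\in\LPhi$, then $\|X\|=\sup_{\mu\in\mathfrak D}\int|X|\,d\mu$ for a set $\mathfrak D$ of finite measures which vanish on the common null sets of $\CP$.
\end{enumerate}

A Polish space always carries its Borel $\sigma$-algebra, and measures on it carry the weak topology. A real function is of \emph{class $0$} if it is continuous. For $1\le\xi<\omega_1$, it is of \emph{class $\xi$} if it is the pointwise limit of a sequence of functions of smaller classes. Equivalently, preimages of open sets belong to the Borel class $\Sig_{\xi+1}$ \cite[24.3, 24.10]{Kechris}. Finally, $\K:=\{0,1\}^\N$ is the Cantor space.

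\section{Subspaces of continuous type}\label{sec:cont}

In this section $(\Omega,\CF)$, $\CP$ and $\Phi$ are arbitrary.

\begin{definition}
A subspace $\CH\subset\LPhi$ is \emph{of continuous type} if there are a separable metrisable space $S$ and a measurable map $\pi\colon\Omega\to S$ such that each $X\in\CH$ is a norm limit of elements $[g\circ\pi]\in\LPhi$ with $g\colon S\to\R$ continuous.
\end{definition}

A separable subspace is of continuous type: take $S=\R^\N$ and let $\pi$ list representatives of a dense sequence. If $\Omega$ is separable and metrisable, the closure of any space of continuous functions is of continuous type, whether or not it is separable.

\begin{theorem}\label{thm:cont}
Let $\CH\subset\LPhi$ be of continuous type. There is a countable convex combination $\P^*$ of priors, continuous as a functional on $\LPhi$, with the following properties:
\begin{enumerate}[(1)]
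\item On $\CH$, the $\CP$-q.s.\ order is the $\P^*$-a.s.\ order.
\item If $\CH$ is a closed generating sublattice with the interpolation property, then $\CP\approx\P^*$.
\end{enumerate}
\end{theorem}

Assertion (1) already fails for functions of class $1$. Indeed, let $\CP$ consist of all Dirac measures on $[0,1]$ and consider the indicators of singletons. We shall now see that domination, in contrast, extends to all Baire classes.

\section{Generating sublattices of bounded Baire class}\label{sec:baire}

\begin{definition}\
\begin{enumerate}[(1)]
\item Let $\Omega$ be Polish. A subset of $L^0(\CP)$ is \emph{of class $\xi$} if each of its elements has a representative of class $\xi$. It is \emph{of bounded Baire class} if this holds for some $\xi<\omega_1$.
\item Let $(\Omega,\CF)$ be arbitrary. A closed sublattice $\CC\subset\LPhi$ is \emph{measurably generated} if there are a Polish space $A$ and a jointly measurable $h\colon A\times\Omega\to\R$ such that $\CC$ is the closure of the sublattice generated by $\{[h(a,\cdot)]\mid a\in A\}$.
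\end{enumerate}
\end{definition}

Separable closed sublattices are measurably generated, with $A=\N$.

\begin{lemma}\label{lem:class}
Let $\Omega$ be Polish. The q.s.\ limit or norm limit of a sequence of elements of class $\xi$ is of class $\xi+3$. Every measurably generated sublattice is of bounded Baire class.
\end{lemma}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\Omega$ be Polish, let $\CP$ be analytic, and let $\CX\subset L^0(\CP)$ be a generating sublattice with the interpolation property. The following are equivalent:
\begin{enumerate}[(1)]
\item $\CP$ is dominated.
\item $\CX$ is of class $2$.
\item $\CX$ is of bounded Baire class.
\end{enumerate}
If they hold, $\CX$ is super Dedekind complete.
\end{theorem}

By Lemma~\ref{lem:class}, if $\CX$ is the closure of a test space in $\LPhi$, it suffices to check (3) on the test space. The substantial implication is from (3) to (1). It rests on a statement in which no priors appear.

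\begin{theorem}\label{thm:operator}
Let $\CE$ be a vector lattice with order unit $e$ and the interpolation property. Let $R$ be a positive linear map from $\CE$ to the bounded Borel functions on $\K$ with $Re=1$. Suppose that the image of the order interval $[0,e]$ contains every coordinate function $t\mapsto t_n$. Then, for each $1\le\xi<\omega_1$, there is $X\in[0,e]$ with
\[
 \{RX>\tfrac12\}\notin\Sig_\xi .
\]
\end{theorem}

Once $\CP$ is dominated, we can say exactly when an order complete lattice is an ideal. Below, $L^0(\P^*)$ carries the topology of convergence in probability.

\begin{proposition}\label{prop:dom}
Suppose that $\CP\approx\P^*$ and that $\CX\subset L^0(\CP)$ is a generating sublattice with the interpolation property.
\begin{enumerate}[(1)]
\item $\CX$ is super Dedekind complete.
\item If $\Linf\subset\CX$, then $\CX$ is an ideal of $L^0(\CP)$.
\item If $L^0(\P^*)$ is separable, then $\CX$ is an ideal if and only if $\{X\in\CX\mid0\le X\le\ind_\Omega\}$ is an analytic subset of $L^0(\P^*)$.
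\end{enumerate}
\end{proposition}

Together, these results give a nonseparable version of \cite[Theorem 4.7]{LN}. The setting of that theorem falls under (b).

\begin{theorem}\label{thm:equiv}
Let $\CH\subset\LPhi$ be a generating sublattice and $\CC:=\cl(\CH)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\Omega$ is Polish, $\CP$ is analytic, and $\CC$ is measurably generated.
\item $\CC$ is of continuous type and measurably generated.
\item $\Omega$ is Polish, and $\CH$ consists of bounded continuous functions and contains the bounded Lipschitz functions for some compatible metric.
\end{enumerate}
Then the following are equivalent, and each implies that $\CP$ is dominated:
\begin{enumerate}[(1)]
\item $\CC$ has the interpolation property.
\item $\CC$ is Dedekind $\sigma$-complete.
\item $\CC$ is super Dedekind complete.
\item $\CC$ is an ideal of $\LPhi$.
\end{enumerate}
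If $\CH\subset\Linf$, they are also equivalent to $\CC=\cl(\Linf)$.
\end{theorem}

\begin{example}\label{ex:sharp}
In each case below, $\phi_\P(x)=x$ and $\CP=\{\delta_\omega\mid\omega\in B\}$ for a set $B\subset\Omega$. Thus $\|\cdot\|$ is the supremum norm over $B$, and $\CP$ is dominated exactly if $B$ is countable.
\begin{enumerate}[(1)]
\item \emph{The bound on the class is needed.} For $B=\Omega=[0,1]$, the space $\Linf$ is Dedekind $\sigma$-complete. Under the continuum hypothesis, even super Dedekind completeness does not imply domination. Take a multiplicative Borel lifting $\rho$ for Lebesgue measure and the Borel set $B=\{\rho(\mathrm{id})=\mathrm{id}\}$. The range of $\rho$ is then a generating sublattice isomorphic to $L^\infty([0,1])$.

\item \emph{Analyticity cannot be dropped from Theorem~\ref{thm:main} in ZFC.} The continuum hypothesis provides a Sierpi\'nski set, that is, an uncountable $B\subset[0,1]$ which meets each Lebesgue null set in a countable set. Every Borel function agrees almost everywhere with a function of class $2$, and changes on a countable set preserve class $2$. Hence $\Linf$ is of class $2$.

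\item \emph{Domination does not imply the ideal property.} Let $B=\Omega=\N\cup\{\infty\}$ be discrete and let $\mathcal U$ be a free ultrafilter on $\N$. The bounded functions with $f(\infty)=\lim_{\mathcal U}f(n)$ form a closed, generating, super Dedekind complete sublattice of continuous type. It is not an ideal.

\item \emph{Uniform integrability is lost.} In the separable case, \cite[Theorem 4.7]{LN} also represents the dual by measures and, under a growth condition satisfied here, gives uniformly integrable densities. Both conclusions fail for $B=\Omega=\N$ and $\CC=\ell^\infty$, to which Theorem~\ref{thm:equiv} applies.
\end{enumerate}
\end{example}

\section{Applications}\label{sec:appl}

In Sections~\ref{sec:G} and~\ref{sec:options}, $\Omega$ is Polish and $\ind_\Omega\in\LPhi$.

\subsection{Enlarging the closure of continuous functions}\label{sec:G}
Let $\CC_0$ be the closure of a generating lattice of bounded continuous functions. The space $L^p_G$ of the $G$-framework is an example \cite{DHP}. It misses many random variables of interest, and Hu \& Peng \cite{HP} enlarge it by monotone limits in order to handle stopping times.

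Such a procedure can be iterated. For $1\le\xi<\omega_1$, let $\CC_\xi$ be the closed sublattice generated by those elements of $\LPhi$ which are q.s.\ limits of sequences in $\bigcup_{\eta<\xi}\CC_\eta$.

\begin{corollary}\label{cor:G}
If $\CP$ is nondominated, then $\CC_0$ fails the interpolation property. If $\CP$ is also analytic, then every generating sublattice of every $\CC_\xi$, $\xi<\omega_1$, fails it.
\end{corollary}

In particular, under volatility uncertainty the abstract Dedekind completion of $L^p_G$ cannot be realised as a lattice of bounded Baire class between $L^p_G$ and $L^0(\CP)$.

\subsection{Option spanning}\label{sec:options}
The spanning result \cite[Corollary 5.8]{LN} concerns calls and puts on a single claim. Theorem~\ref{thm:equiv}(a) admits any jointly measurable family of payoffs, such as digital and barrier options with all strikes, barriers and maturities.

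\begin{corollary}\label{cor:options}
Let $\CP$ be analytic and nondominated. If $\ind_\Omega$ and a jointly measurable family of payoffs in $\LPhi$, indexed by a Polish space, generate $\CF$, then the closed sublattice they generate fails the interpolation property. In particular, it is not an ideal.
\end{corollary}

\subsection{Liftings}
Let $\mathcal N$ be a $\sigma$-ideal of Borel subsets of $[0,1]$ whose members all have uncountable complement, such as the Lebesgue null sets or the meagre sets. Let $\CE_{\mathcal N}$ be the lattice of bounded Borel functions modulo $\mathcal N$. A \emph{linear Borel lifting} is a positive linear map $\rho$ which selects a bounded Borel representative of each element of $\CE_{\mathcal N}$ and satisfies $\rho(1)=1$. A \emph{Borel lifting} is a Boolean homomorphism which selects a representative of each Borel set modulo $\mathcal N$.

\begin{corollary}\label{cor:lift}
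Let $1\le\xi<\omega_1$. No linear Borel lifting has all its values of class $\xi$, and no Borel lifting has all its values in $\Sig_\xi$.
\end{corollary}

\section{Conclusion}

For analytic nondominated sets of priors, a generating lattice with the interpolation property must contain claims of arbitrarily high Baire class. The conflict between order completeness and robustness found in \cite{LN} therefore cannot be resolved by giving up separability alone. For closures of continuous functions it is present for every nondominated set of priors. We do not know whether a non-analytic counterexample as in Example~\ref{ex:sharp}(2) exists without additional axioms.

\appendix

\section{Proofs of Section \ref{sec:cont}}\label{app:A}

We use Seever's theorem \cite{Seever}: if $K$ is compact Hausdorff and $C(K)$ has the interpolation property, then weak* convergent sequences in $C(K)^*$ converge weakly. Passing to weakly dense countable sets of priors follows \cite{BK}.

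\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $\CP_k$ be the set of priors with $\E_\P[|\cdot|]\le k\|\cdot\|$. By (F1), $\CP=\bigcup_k\CP_k$. The probability measures on $S$ form a separable metrisable space. Hence there are countable sets $\mathfrak Q_k\subset\CP_k$ whose images under $\pi$ are weakly dense in $\{\P\circ\pi^{-1}\mid\P\in\CP_k\}$. Let $\P^*$ be a convex combination of all members of $\bigcup_k\mathfrak Q_k$, with positive weights that decay fast enough to make it continuous on $\LPhi$.

Fix $\P\in\CP_k$ and choose $\P_n\in\mathfrak Q_k$ with $\P_n\circ\pi^{-1}\to\P\circ\pi^{-1}$ weakly. For bounded Lipschitz $\psi\colon\R\to\R$,
\begin{equation}\label{eq:conv}
 \E_{\P_n}[\psi(X)]\to\E_\P[\psi(X)]\quad\text{for all }X\in\CH.
\end{equation}
Indeed, this holds for $X=[g\circ\pi]$, and it passes to norm limits because all the measures lie in $\CP_k$. With $\psi(x)=x^-\wedge1$, we see that $X\ge0$ $\P^*$-a.s.\ implies $X\ge0$ $\P$-a.s. This proves (1).

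For (2), the space $\CE:=\CH\cap\Linf$ is a closed sublattice of $\Linf$ with unit and with the interpolation property. By Kakutani's theorem it is a $C(K)$-space. By \eqref{eq:conv}, $\P_n\to\P$ weak* in $\CE^*$. Given $\ep>0$, the theorems of Seever and Mazur yield a finite convex combination $\Q$ of the $\P_n$ with $\|\P-\Q\|_{\CE^*}<\ep$.

The events whose indicators lie in the $L^1(\P+\Q)$-closure of $\CE$ form a $\sigma$-algebra. It contains $\{f>c\}$ for $[f]\in\CH$ and $c\in\R$, since $n(f-c)^+\wedge1\uparrow\ind_{\{f>c\}}$. It therefore equals $\CF$, and truncation lets us take the approximating elements between $0$ and $\ind_\Omega$. If $\P^*(N)=0$, it follows that $\P(N)=\P(N)-\Q(N)\le\ep$. Thus $\P\ll\P^*$.
\end{proof}

\section{Proofs of Section \ref{sec:baire}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
If $\|X_n-X\|\le2^{-n}$, then $\sum_n\E_\P[|X_n-X|]<\infty$ for every prior by (F1). So it suffices to consider q.s.\ limits. If $f_n\in X_n$ is of class $\xi$, then $g:=\limsup_n\arctan f_n$ is of class $\xi+2$. Let $\tau$ be the tangent, extended by $0$ at $\pm\pi/2$. It is a pointwise limit of continuous functions, so $\tau\circ g\in X$ is of class $\xi+3$.

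A Borel function $h$ on $A\times\Omega$ is of some class $\xi$, and so are its sections. The functions of class $\xi$ form a vector lattice, so the second assertion follows from the first.
\end{proof}

We prove Theorem~\ref{thm:operator} before Theorem~\ref{thm:main}. The plan is to evaluate a well-founded Boolean formula inside $\CE$, using interpolation in place of each countable union. An interpolant may give the wrong value when all inputs vanish. Lemma~\ref{lem:gate} provides a continuum of interpolants, indexed by \emph{keys} $x\in\K$, of which only countably many make this error at a given point. Lemma~\ref{lem:choice} selects all the keys, and Lemma~\ref{lem:lower} shows that the formula remains complex on the inputs where it is evaluated correctly.

Let $\CW$ be the set of finite binary words, including the empty word $\emptyset$. We write $x|k$ for the first $k$ digits of $x\in\K$, and $s\prec x$ if $s=x|k$ for some $k\ge0$. In the setting of Theorem~\ref{thm:operator}, put $m_t(X):=RX(t)$. The first lemma adapts the classical use of almost disjoint families, as in \cite{Whitley}.

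\begin{lemma}\label{lem:gate}
For each family $(X_s)_{s\in\CW}$ in $[0,e]$ there are elements $Y^x\in[0,e]$, $x\in\K$, and a Borel set $N\subset\K\times\K$ with countable sections $\{x\mid(t,x)\in N\}$ such that the following holds. Suppose $m_t(X_s)\in\{0,1\}$ for all $s$, and let $I:=\{s\mid m_t(X_s)=1\}$.
\begin{enumerate}[(i)]
\item If $I\ne\emptyset$ and $s\prec x$ for all $s\in I$, then $m_t(Y^x)=1$.
\item If $I=\emptyset$ and $(t,x)\notin N$, then $m_t(Y^x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\CW=\{s_1,s_2,\dots\}$ and set $D_{s_n}:=\bigvee_{j\le n}X_{s_j}-\bigvee_{j<n}X_{s_j}$, where the empty supremum is $0$. Then $D_s\ge0$, and all finite sums of the $D_s$ are at most $e$.

We construct $W_s\ge0$ with $W_\emptyset=e$ and
\begin{equation}\label{eq:split}
 W_s=D_s+W_{s0}+W_{s1},
\end{equation}
such that $W_s$ dominates every finite sum of elements $D_r$ with $r$ extending or equal to $s$. Given $W_s$, interpolation yields $W_{s0}$ with
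\[
 \sum_{r\in F_0}D_r\le W_{s0}\le W_s-D_s-\sum_{r\in F_1}D_r
\]
for all finite sets $F_i$ of words beginning with $si$. Then \eqref{eq:split} defines a suitable $W_{s1}$.

For $x\in\K$, the sums $L_k:=\sum_{0\le j<k}D_{x|j}$ increase from $0$, while $L_k+W_{x|k}$ decreases from $e$. Choose $Y^x$ with
\[
 L_k\le Y^x\le L_k+W_{x|k}\quad\text{for all }k,
\]
and define the Borel set $N:=\{(t,x)\mid\inf_km_t(W_{x|k})>0\}$. By \eqref{eq:split}, $\sum_{|s|=k}m_t(W_s)\le1$ for each $k$. For fixed $t$ and $p\in\N$, the infimum therefore exceeds $1/p$ for at most $p$ points $x$. So the sections of $N$ are countable.

For $X,X'\in[0,e]$, positivity gives
\[
 \max\{m_t(X),m_t(X')\}\le m_t(X\vee X')\le\min\{1,m_t(X)+m_t(X')\}.
\]
Thus $m_t$ preserves finite suprema of elements of $[0,e]$ on which it takes values in $\{0,1\}$. In case (i), the first $s\in I$ in the enumeration has $m_t(D_s)=1$ and $D_s\le Y^x$. In case (ii), all $m_t(D_s)$ vanish, so $m_t(Y^x)\le\inf_km_t(W_{x|k})=0$.
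\end{proof}

We shall repeatedly use the Kuratowski--Ulam theorem \cite[8.41]{Kechris}: a Borel subset of a product of two Polish spaces is meagre if and only if comeagre many of its sections are meagre. In the next lemma, no regularity of $u\mapsto M_i(u)$ is assumed. Juxtaposition denotes concatenation of sequences.

\begin{lemma}\label{lem:choice}
Let $1\le\theta<\omega_1$. For each $i<\theta$ and $u\in\K^{[0,i)}$, let $M_i(u)\subset\K^{[i,\theta)}$ be comeagre. Then the set of $z\in\K^{[0,\theta)}$ with
\[
 z|_{[i,\theta)}\in M_i\big(z|_{[0,i)}\big)\quad\text{for all }i<\theta
\]
is dense.
\end{lemma}

\begin{proof}
We use induction on $\theta$. The case $\theta=1$ is Baire's theorem. We may assume that all $M_i(u)$ are $G_\delta$ sets. For $\alpha<\theta$, call $u\in\K^{[0,\alpha)}$ \emph{safe} if the $G_\delta$ set
\[
 G(u):=\big\{w\in\K^{[\alpha,\theta)}\,\big|\,(uw)|_{[i,\theta)}\in M_i(u|_{[0,i)})\text{ for all }i\le\alpha\big\}
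\]
is comeagre. The empty sequence is safe.

\emph{Claim: if $u\in\K^{[0,\alpha)}$ is safe and $\alpha<\beta<\theta$, then $uy$ is safe for a dense set of $y\in\K^{[\alpha,\beta)}$.}
For $i<\beta$ and a comeagre $G_\delta$ set $M\subset\K^{[i,\theta)}$, let $M'\subset\K^{[i,\beta)}$ be the comeagre set of points at which $M$ has a comeagre section. The interval $[\alpha,\beta)$ has order type less than $\theta$. Apply the induction hypothesis to it, with the set $G(u)'$ at index $\alpha$ and the sets $M_i(ux)'$, $x\in\K^{[\alpha,i)}$, at indices $\alpha<i<\beta$. For each resulting $y$, the set $G(uy)$ is the intersection of $M_\beta(uy)$ with countably many comeagre sections. This proves the claim.

Fix a nonempty basic open box $O_0\subset\K^{[0,\theta)}$. If $\theta=\beta+1$, choose a safe $u\in\K^{[0,\beta)}$ in the projection of $O_0$, and then $w\in G(u)$ with $uw\in O_0$.

If $\theta$ is a limit, fix $0=\alpha_0<\alpha_1<\cdots$ with supremum $\theta$, and let $u_0$ be empty. At step $n$ we have a safe $u_n\in\K^{[0,\alpha_n)}$ and a nonempty basic open box $O_n\subset\K^{[\alpha_n,\theta)}$. Write $G(u_n)=\bigcap_kG_{n,k}$ with $G_{n,k}$ open. For $j,k\le n$, the section of $G_{j,k}$ at $u_n|_{[\alpha_j,\alpha_n)}$ is open and contains $G(u_n)$, so it is dense. Shrink $O_n$ to a box inside these finitely many sections, and write $O_n=O'\times O_{n+1}$ with $O'\subset\K^{[\alpha_n,\alpha_{n+1})}$. By the claim, there is $y\in O'$ for which $u_{n+1}:=u_ny$ is safe.

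Let $z:=\bigcup_nu_n$. Checking each coordinate gives $z|_{[\alpha_n,\theta)}\in O_n$ for all $n$. Hence $z\in O_0$ and $z|_{[\alpha_j,\theta)}\in G(u_j)$ for all $j$, as required.
\end{proof}

Next we define the formula. For each countable ordinal $\gamma>0$, fix ordinals $\gamma_s<\gamma$, $s\in\CW$, such that
\begin{equation}\label{eq:ranks}
 \{s\mid\gamma_s<\beta\}\text{ is finite for every }\beta<\gamma.
\end{equation}
For a successor take its predecessor throughout, and for a limit take an increasing cofinal sequence. Given $1\le\xi<\omega_1$, build a countable tree $\CT$ whose root $o$ has rank $\xi$. A node $v$ of rank $\gamma>0$ has one child $v\cdot s$ of rank $\gamma_s$ for each $s\in\CW$. The nodes of rank $0$ are the leaves, and we identify the set of leaves with $\N$.

For keys $z\in\K^\CT$ and for $c\in\{0,1\}^\CT$, define labels $\ell_{z,c}\in\{0,1\}^\CT$ from the root downwards. Set $\ell_{z,c}(o):=c(o)$ and
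\begin{equation}\label{eq:label}
 \ell_{z,c}(v\cdot s)=1\quad:\iff\quad\ell_{z,c}(v)=0,\quad s\prec z_v,\quad\text{and}\quad c(v\cdot s)=1.
\end{equation}
Let $t(z,c)\in\K$ be the restriction of $\ell_{z,c}$ to the leaves. Both depend continuously on $(z,c)$.

The following lemma is a version of Miller's rank argument \cite{Miller}. Related ideas appear in \cite{Steel,Sipser}.

\begin{lemma}\label{lem:lower}
Fix $z\in\K^\CT$. There is no $B\in\Sig_\xi(\K)$ such that $\ind_B(t(z,c))=c(o)$ for comeagre many $c$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the compact set of $y\in\{0,1\}^\CT$ which vanish at all $v\cdot s$ with $s\not\prec z_v$ and never equal $1$ at both a node and one of its children. For finite $F\subset\CT$, put $[F,y]:=\{y'\in\Lambda\mid y'|_F=y|_F\}$.

The continuous map $\ell\colon c\mapsto\ell_{z,c}$ takes values in $\Lambda$ and fixes $\Lambda$ pointwise. It is also open. Indeed, let $F$ be finite and closed under taking parents. If $y\in[F,\ell(c)]$, then $\ell$ maps the sequence equal to $c$ on $F$ and to $y$ elsewhere to $y$. So the cylinder given by $c|_F$ has image $[F,\ell(c)]$. Consequently, preimages of meagre sets under $\ell$ are meagre.

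For $\beta\ge1$, let $\CO_\beta$ consist of all unions of sets $[F,y]$ in which every node of $F$ has rank less than $\beta$. We claim that
\begin{equation}\label{eq:ext}
 O\in\CO_\beta\quad\Longrightarrow\quad\Lambda\setminus\overline O\in\CO_{\beta+1}.
\end{equation}
Let $y\in\Lambda\setminus\overline O$ and choose $F$ with $[F,y]\cap O=\emptyset$. Let $F'$ consist of the nodes of $F$ of rank at most $\beta$, together with all children of rank less than $\beta$ of the other nodes of $F$. This set is finite by \eqref{eq:ranks}. It suffices to show that $[F',y]\cap O=\emptyset$.

Otherwise there is $y'\in[F',y]$ with $[H,y']\subset O$, where all ranks in $H$ are less than $\beta$. Since $F\cap H\subset F'$, we may define $y''$ as $y$ on $F$, as $y'$ on $H$, and as $0$ elsewhere. Suppose that $y''(v)=y''(w)=1$ for a child $w$ of $v$. If $v$ has rank at most $\beta$, then $y''$ agrees with $y'$ at $v$ and $w$. If $v$ has larger rank, then $v\in F$ and $w\in F\cup(H\cap F')$, so $y''$ agrees with $y$ at $v$ and $w$. Both cases are impossible. Thus $y''\in\Lambda$, and $y''\in[F,y]\cap O$. This contradiction proves \eqref{eq:ext}.

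It follows by induction on $\beta$ that, for $B\in\Sig_\beta(\K)$, the set of $y\in\Lambda$ whose restriction to the leaves lies in $B$ differs from a member of $\CO_\beta$ by a meagre set. For $\beta=1$ this is clear. For $\beta>1$, write $B$ as a countable union of complements of sets of smaller classes. Then apply \eqref{eq:ext} and the fact that open sets have nowhere dense boundary.

If $B$ were as in the statement, there would thus be $O\in\CO_\xi$ such that $\ell^{-1}(O)$ and $\{c\mid c(o)=1\}$ differ by a meagre set. Then $O\neq\emptyset$, and the open meagre set $\ell^{-1}(O)\cap\{c\mid c(o)=0\}$ is empty. However, membership in $O$ does not depend on the root. Setting the root of a point of $O$ to $0$ gives $y\in O$ with $y(o)=0$. Since $\ell(y)=y$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
For every family $(X_s)_{s\in\CW}$ in $[0,e]$, fix one choice of the objects in Lemma~\ref{lem:gate}. For $z\in\K^\CT$, define $X^z_v\in[0,e]$ by recursion on the rank of $v$. At a leaf, take a fixed element with $m_t(X^z_v)=t_v$ for all $t$. At any other node, let $(Y^x)_{x\in\K}$ and $N^z_v$ be the objects attached to $(X^z_{v\cdot s})_{s\in\CW}$, and put
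\[
 X^z_v:=e-Y^{z_v}.
\]
The set $N^z_v$ depends only on the keys at proper descendants of $v$.

Well-order $\CT$ so that nodes of smaller rank come first. Fix a node $v$ which is not a leaf, and fix the keys $u$ at all earlier nodes. Write $z=uw$, where $w$ lists the keys at $v$ and at all later nodes. As $N^z_v$ does not depend on $w$, the set
\[
 B_v(u):=\big\{(w,c)\,\big|\,\ell_{z,c}(v)=1\text{ and }(t(z,c),z_v)\in N^z_v\big\}
\]
is Borel.

We show that it is meagre. Fix $c$ and all keys other than $z_v$. By \eqref{eq:label}, the label of $v$ does not depend on $z_v$. If this label is $1$, then all children of $v$ have label $0$ whatever $z_v$ is, so $t(z,c)$ does not depend on $z_v$ either. Hence every section of $B_v(u)$ in the variable $z_v$ is countable, and $B_v(u)$ is meagre by the Kuratowski--Ulam theorem. By the same theorem,
\[
 M_v(u):=\big\{w\,\big|\,\{c\mid(w,c)\in B_v(u)\}\text{ is meagre}\big\}
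\]
is comeagre. At a leaf, let $M_v(u)$ be the whole space.

Let $z$ be given by Lemma~\ref{lem:choice}. Since $\CT$ is countable, comeagre many $c$ satisfy the following at every node $v$ which is not a leaf:
\begin{itemize}
\item if $\ell_{z,c}(v)=1$, then $(t(z,c),z_v)\notin N^z_v$;
\item $c(v\cdot s)=1$ for some $s\prec z_v$.
\end{itemize}
The first condition holds by the choice of $z$, and the second defines a dense open set for each $v$.

For such $c$ and $t:=t(z,c)$, we show by induction on the rank that $m_t(X^z_v)=\ell_{z,c}(v)$. At the leaves this holds by definition. If $v$ has label $0$, then some child has label $1$, and each such child $v\cdot s$ satisfies $s\prec z_v$. Lemma~\ref{lem:gate}(i) gives $m_t(X^z_v)=0$. If $v$ has label $1$, then all children have label $0$, and Lemma~\ref{lem:gate}(ii) gives $m_t(X^z_v)=1$.

In particular, $RX^z_o(t(z,c))=c(o)$ for comeagre many $c$. By Lemma~\ref{lem:lower}, $\{RX^z_o>\frac12\}\notin\Sig_\xi$.
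\end{proof}

The link to priors is a Cantor scheme for mutually singular measures, in the spirit of \cite{BM}.

\begin{lemma}\label{lem:cantor}
Let $\Omega$ be Polish, let $\CP$ be analytic and nondominated, and let $\CX\subset L^0(\CP)$ be a generating sublattice. There are a Borel family $(\mu_t)_{t\in\K}$ of probability measures, each absolutely continuous with respect to some prior, and elements $0\le X_n\le\ind_\Omega$ of $\CX$ such that $X_n=t_n$ $\mu_t$-a.s.\ for all $n$ and $t$.
\end{lemma}

\begin{proof}
As $\CF$ is countably generated, countably many representatives of elements of $\CX$ generate it. Replace each such function $g$ by the functions $(g-k)^+\wedge1$, $k\in\mathbb Z$. This gives $f=(f_n)\colon\Omega\to Q:=[0,1]^\N$ with $[f_n]\in\CX$ and $\sigma(f)=\CF$.

Let $a\mapsto\P_a$ be a continuous surjection from a Polish space $A$ onto $\CP$. After refining the Polish topology of $A$ \cite[13.11]{Kechris}, the Borel map $a\mapsto\nu_a:=\P_a\circ f^{-1}$ is continuous too. Fix a complete metric on $A$.

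No countable subfamily dominates $(\nu_a)_{a\in A}$. We can therefore choose recursively, for $\alpha<\omega_1$, points $a_\alpha$ and Borel sets $N_\alpha\subset Q$ with $\nu_{a_\alpha}(N_\alpha)>0$ and $\nu_{a_\beta}(N_\alpha)=0$ for $\beta<\alpha$. The measures $\sigma_\alpha:=\nu_{a_\alpha}(\,\cdot\cap N_\alpha)$ are mutually singular. For some $\ep>0$, uncountably many of them have mass greater than $\ep$. By second countability, the corresponding pairs $(a_\alpha,\sigma_\alpha)$ contain a nonempty set $\Gamma$ without isolated points.

Call a pair of open sets $V\subset A$, $G\subset Q$ \emph{large} if $\nu_a(G)>\ep$ for all $a\in V$, and some $(a,\sigma)\in\Gamma$ satisfies $a\in V$ and $\sigma(G)>\ep$. The pair $(A,Q)$ is large. The condition on $(a,\sigma)$ is open, so for a large pair it is met by two distinct points $(b_0,\tau_0)$ and $(b_1,\tau_1)$ of $\Gamma$. By singularity and inner regularity, there are open $G_0,G_1\subset G$ with disjoint closures and $\tau_i(G_i)>\ep$. Since $\nu_{b_i}\ge\tau_i$, the pair $(V_i,G_i)$ is large for every sufficiently small open neighbourhood $V_i$ of $b_i$.

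Iterating gives large pairs $(V_s,G_s)$, $s\in\CW$, such that $\overline{V_{si}}\subset V_s$, $\operatorname{diam}V_{si}\le2^{-|s|}$, $G_{si}\subset G_s$, and $\overline{G_{s0}}\cap\overline{G_{s1}}=\emptyset$. Let $a(t)$ be the point of $\bigcap_nV_{t|n}$ and let $K_t:=\bigcap_n\overline{G_{t|n}}$. Then $a(\cdot)$ is continuous, the set $\{(t,q)\mid q\in K_t\}$ is closed, and $\nu_{a(t)}(K_t)\ge\ep$. Hence
\[
 \mu_t:=\P_{a(t)}(\,\cdot\mid f\in K_t)
\]
depends on $t$ in a Borel way \cite[17.25]{Kechris}.

The sublattice of $C(Q)$ generated by the constants and the coordinates is uniformly dense. By truncation, it contains $g_n\colon Q\to[0,1]$ which, for each word $s$ of length $n$, equals the last digit of $s$ on $\overline{G_s}$. Take $X_n:=[g_n\circ f]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) implies (2): With respect to a dominating measure, every Borel function agrees almost everywhere with a function of class $2$, by Vitali's classical theorem. Clearly (2) implies (3).

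(3) implies (1): Suppose that $\CX$ is of class $\xi$ and $\CP$ is nondominated. The lattice $\CE:=\CX\cap\Linf$ has order unit $\ind_\Omega$ and the interpolation property. With $(\mu_t)$ from Lemma~\ref{lem:cantor}, the map $RX(t):=\int X\,d\mu_t$ satisfies the assumptions of Theorem~\ref{thm:operator}.

As $t\mapsto\mu_t$ is a Borel map into a second countable space, it is $\Sig_{\eta+1}$-measurable for some $1\le\eta<\omega_1$. So $t\mapsto\int g\,d\mu_t$ is of class $\eta$ for all bounded continuous $g$. By truncation, dominated convergence and induction on $\zeta$, it is of class $\eta+\zeta$ for all bounded $g$ of class $\zeta$. Thus every $RX$ is of class $\eta+\xi$, contradicting Theorem~\ref{thm:operator}.

The last assertion is Proposition~\ref{prop:dom}(1), which we prove next.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
(1) Let $\mathcal D\subset\CX$ be nonempty, with a nonempty set $\mathcal U$ of upper bounds in $\CX$. Choose countable sets $\mathcal D_0\subset\mathcal D$ and $\mathcal U_0\subset\mathcal U$ with the same $\P^*$-essential supremum and infimum as $\mathcal D$ and $\mathcal U$, respectively. An element interpolating between $\mathcal D_0$ and $\mathcal U_0$ is the least upper bound of both $\mathcal D$ and $\mathcal D_0$.

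(2) Let $0\le X\le Y\in\CX$. The only element between the sequences $X\wedge n$ and $Y-((Y-X)\wedge n)$ is $X$. Both sequences lie in $\CX$, so $X\in\CX$.

(3) Write $J$ for the order interval in question. If $\CX$ is an ideal, then $J$ is closed. Conversely, let $J$ be analytic. Consider $D_n\in\CX_+$ with $\sum_nD_n\le\ind_\Omega$. For $I\subset\N$, let $S_I:=\sum_{n\in I}D_n$ be the pointwise sum, and let $Y_I$ be the supremum in $\CX$ of its partial sums. Both are finitely additive in $I$, and $S_I\le Y_I$. Moreover, $Y_I$ is the only $Y\in J$ with
\[
 S_I\le Y\le Y_\N-S_{\N\setminus I},
\]
because these inequalities imply $Y\ge Y_I$ and $Y_\N-Y\ge Y_{\N\setminus I}$. As $I\mapsto S_I$ is continuous on $\K$, the map $I\mapsto Y_I$ has an analytic graph. It is therefore Borel \cite[14.12]{Kechris}.

We now use an argument of Christensen \cite{Christensen}. The function $m(I):=\E_{\P^*}[Y_I-S_I]$ is Borel, finitely additive, and zero on finite sets. By the topological zero-one law \cite[8.47]{Kechris}, it equals a constant $b$ on a comeagre set. All pieces of a generic partition of $\N$ into two, or into three, sets lie in this comeagre set. Hence $2b=m(\N)=3b$. So $m(\N)=0$ and $S_\N=Y_\N\in\CX$.

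Thus $J$ is closed under pointwise limits of increasing sequences. It follows that $\{B\in\CF\mid\ind_B\in\CX\}$ is a $\sigma$-algebra containing all sets $\{f>c\}$ with $[f]\in\CX$, so it equals $\CF$. Monotone approximation by simple functions gives $\Linf\subset\CX$, and (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Each of (3) and (4) implies (2), and (2) implies (1). If $\CH\subset\Linf$, then (4) is equivalent to $\CC=\cl(\Linf)$, because $\ind_\Omega\in\CC$ and closures of ideals are ideals.

Assume (1). In case (a), $\CP$ is dominated by Lemma~\ref{lem:class} and Theorem~\ref{thm:main}. In cases (b) and (c), this follows from Theorem~\ref{thm:cont}. Fix $\P^*\approx\CP$. Proposition~\ref{prop:dom}(1) gives (3), and it remains to prove (4).

\emph{Cases (a) and (b).} Here $\CF$ is countably generated up to null sets, so $L^0(\P^*)$ is Polish. By Fubini's theorem, $a\mapsto[h(a,\cdot)]$ is a Borel map into this space. The vector and lattice operations are continuous, so its range generates an analytic sublattice $\CH_0$. By Fatou's lemma, $\|\cdot\|$ is lower semicontinuous on $L^0(\P^*)$. Therefore
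\[
 \CC=\big\{X\,\big|\,\exists\,(X_n)\in\CH_0^\N\ \forall n\colon\|X-X_n\|\le1/n\big\}
\]
is analytic, and Proposition~\ref{prop:dom}(3) applies.

\emph{Case (c).} Let $K\subset\Omega$ be nonempty and compact, and let $\delta$ be the distance to $K$. We claim that $\|\ind_{\{0<\delta<r\}}\|\to0$ as $r\downarrow0$. Otherwise (F2) and inner regularity give $\ep>0$, radii $r_n\downarrow0$, measures $\mu_n\in\mathfrak D$, and compact sets $K_n\subset\{r_{n+1}<\delta<r_n\}$ with $\mu_n(K_n)>\ep$. Choose Lipschitz functions $g_n\colon\Omega\to[0,1]$ which equal $1$ on $K_n$ and vanish outside $\{r_{n+1}<\delta<r_n\}$.

The measures $\nu_n:=\mu_n(\,\cdot\cap K_n)$ have bounded mass and are carried by the compact set $K\cup\bigcup_nK_n$. Passing to a subsequence, we may assume that they converge weakly. Since $|\int X\,d\nu_n|\le\|X\|$, the integrals $\int X\,d\nu_n$ converge for every $X\in\CC$. However, interpolation gives $X\in\CC$ with $g_{2n}\le X\le1-g_{2n+1}$ for all $n$. Then $\int X\,d\nu_{2n}>\ep$ and $\int X\,d\nu_{2n+1}=0$, a contradiction.

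By the claim, $(1-\delta/r)^+\to\ind_K$ in norm, so $\ind_K\in\CC$. Given $B\in\CF$, choose compact sets $C_n\subset B$ and $C_n'\subset\Omega\setminus B$ whose union has full $\P^*$-measure. Interpolating between $\ind_{C_n}$ and $\ind_\Omega-\ind_{C_n'}$ gives $\ind_B\in\CC$. As $\CC$ is closed, $\Linf\subset\CC$, and Proposition~\ref{prop:dom}(2) applies.
\end{proof}

\section{Proofs of Section \ref{sec:appl}}\label{app:C}

\begin{proof}[Proof of Corollaries~\ref{cor:G} and~\ref{cor:options}]
The assertion on $\CC_0$ follows from Theorem~\ref{thm:cont}(2). By Lemma~\ref{lem:class} and transfinite induction, each $\CC_\xi$ is of bounded Baire class, so Theorem~\ref{thm:main} applies to its generating sublattices. Corollary~\ref{cor:options} is case (a) of Theorem~\ref{thm:equiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
The lattice $\CE_{\mathcal N}$ is Dedekind $\sigma$-complete because $\mathcal N$ is a $\sigma$-ideal. Let $\rho$ be a linear Borel lifting. Outside a single member of $\mathcal N$, we have $\rho(\ind_U)=\ind_U$ for all finite unions $U$ of open intervals with rational endpoints. The remaining Borel set is uncountable, so it contains a homeomorphic copy $T$ of $\K$. Every relatively clopen subset of $T$ has the form $T\cap U$. Hence $RX:=\rho(X)|_T$ satisfies the assumptions of Theorem~\ref{thm:operator}, and the values of $\rho$ cannot all be of one class.

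A Borel lifting extends to a linear one by linearity and uniform approximation. If its values were in $\Sig_\xi$, the extension would map simple functions to functions of class $\xi$. All its values would then be of class $\xi+1$, which we have just excluded.
\end{proof}

\end{document}
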